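\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{A short proof that $\theta_4^2=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu's theorem that $\theta_4^2=0$, which implies that there is a $\theta_5$ of order $2$. The operation $\langle\sigma,2\sigma,-\rangle$ carries the Toda bracket $\langle\sigma^2,2,\theta_4\rangle$ to $\theta_4^2$. We do not evaluate this bracket. Instead we show that the operation vanishes on every value the bracket could take. No $4$-fold Toda brackets are needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

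By a theorem of Browder \cite{Brd}, a framed manifold of Kervaire invariant one exists in dimension $2^{n+1}-2$ exactly when $h_n^2$ survives in the mod $2$ Adams spectral sequence. An element detected by $h_n^2$ is then called a $\theta_n$. Such elements exist for $n\leq 6$ and for no larger $n$; see \cite{MT}, \cite{BJM1} and \cite{LWX} for $n=4,5,6$, and \cite{HHR} for $n\geq 7$. The strong form of the problem asks for a $\theta_n$ of order $2$. Barratt, Jones and Mahowald \cite{BJM2} proved the following criterion.

\begin{thm}\label{bjm}
If some $\theta_n$ satisfies $2\theta_n=0$ and $\theta_n^2=0$, then $h_{n+1}^2$ detects an element of order $2$.
\end{thm}

The purpose of this paper is to give a simpler proof of the main theorem of Xu \cite{Xu}.

\begin{thm}\label{main}
$\theta_4^2=0$.
\end{thm}

The $2$-primary $30$-stem is $\{0,\theta_4\}$, so Theorem \ref{bjm} applies.

\begin{cor}
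The class $h_5^2$ detects an element of order $2$ in the $62$-stem.
\end{cor}

Kochman \cite{Ko} and Lin \cite{Lin} approached the corollary by evaluating the Toda bracket $\langle\theta_4,2,\sigma^2\rangle$ in the $45$-stem. Isaksen \cite{Isa} later found that this bracket is detected by $h_0h_4^3$, contrary to both of their answers; see \cite[Remark 3.4]{Xu}. Xu's proof starts from Isaksen's result and goes on to evaluate $\langle\theta_4,2,\sigma^2+\kappa\rangle$. Its longest step excludes $\{w\}$ and $\eta\{g_2\}$ from that bracket by calculating products with $\eta^2$ and $\sigma$. It then identifies $\theta_4$ with the $4$-fold bracket $\langle 2,\sigma^2+\kappa,2\sigma,\sigma\rangle$, determines the indeterminacy, and shuffles.

We keep three ideas from \cite{Xu}: applying $\langle\sigma,2\sigma,-\rangle$ to the $45$-stem, comparing $\sigma^2$ with $\kappa$, and using $\sigma\pi_{53}=0$. The new point is that no bracket in the $45$-stem has to be evaluated exactly. Bruner's differential $d_3(e_1)=h_2^2n$ shows that $h_1g_2$ detects a Toda bracket with first entry $\sigma$, and $\langle\sigma,2\sigma,-\rangle$ kills that bracket. Thus $\eta\{g_2\}$ does no harm, whether or not it occurs. The class $w$ is excluded because three homotopy groups of $\tmf$ vanish, and one product in $\Ext^2$ replaces the $4$-fold brackets. Neither Isaksen's evaluation nor Xu's is used.

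\begin{rem}
Kochman's argument also allowed $\eta\{g_2\}$ as a possible value of the bracket. A related fact, the vanishing of $\langle\tau\overline{\kappa}_2,\sigma^2,2\rangle$ in the motivic $59$-stem, appears in \cite{IWX}. Theorem \ref{main} can also be read off from the much harder computation of $\pi_{60}$ by Wang and Xu \cite{WX}. We use none of these results, and we quote nothing about stems above $53$.
\end{rem}

Section 2 deduces Theorem \ref{main} from two theorems and two lemmas, and lists the published computations that we quote. The two theorems are proved in Sections 3 and 4, and the two lemmas in Section 5.

\section{The proof of the main theorem}

Everything is stable and $2$-complete. We write $\pi_k=\pi_kS^0$, and $F^s$ for the elements of Adams filtration at least $s$. A map and its suspensions have the same name. The labels (A)--(E) refer to the list at the end of this section.

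\begin{lem}\label{53}
$\sigma\pi_{53}=0$.
\end{lem}

Let $Y=S^7\cup_{2\sigma}e^{15}$, with pinch map $p:Y\to S^{15}$. As $2\sigma^2=0$, we may fix an extension $G:Y\to S^0$ of $\sigma$. If $\xi\in\pi_{45}$ and $2\sigma\xi=0$, then $\xi=p\hat\xi$ for some $\hat\xi\in\pi_{60}Y$. Put
$$T(\xi)=G\hat\xi\in\pi_{60}.$$
Up to sign this is an element of $\langle\sigma,2\sigma,\xi\rangle$. Two choices of $\hat\xi$ differ by an element from $\pi_{60}S^7=\pi_{53}$. So by Lemma \ref{53}, $T$ is a well-defined homomorphism on the kernel of $2\sigma:\pi_{45}\to\pi_{52}$.

\begin{thm}\label{moore}
Let $y$ be $\sigma^2$ or $\kappa$, and let $\xi\in\langle y,2,\theta_4\rangle$. Then $2\xi=0$, and
$$T(\xi)=\begin{cases}\theta_4^2 & \text{if } y=\sigma^2,\\ 0 & \text{if } y=\kappa.\end{cases}$$
\end{thm}

Let $\bar n\in\pi_{31}$ be an element that is detected by $n$ and maps to zero in the $K(1)$-local sphere. We check in Lemma \ref{n} that $\bar n$ exists and that $\nu^2\bar n=0$.

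\begin{thm}\label{kill}
$T$ is defined and equal to zero on $\sigma\pi_{38}$ and on $\langle\sigma,\nu^2,\bar n\rangle$.
\end{thm}

\begin{lem}\label{detect}
There are elements
$$\alpha\in\langle\kappa,2,\theta_4\rangle,\qquad \beta\in\langle\sigma,\nu^2,\bar n\rangle,\qquad \gamma\in\sigma\pi_{38}$$
detected by $h_0h_4^3$, $h_1g_2$ and $h_0h_5d_0$ respectively.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\xi\in\langle\sigma^2,2,\theta_4\rangle$. By Theorems \ref{moore} and \ref{kill},
$$2\xi=2\alpha=0,\qquad T(\xi)=\theta_4^2,\qquad T(\alpha)=T(\beta)=T(\gamma)=0.$$
So it is enough to express $\xi$ as a linear combination of $\alpha$, $\beta$ and $\gamma$. We work up the $45$-stem in table (C).

Since $2\xi=0$ and $h_0h_4^3\neq 0$, the class $h_4^3$ does not detect $\xi$. Hence $\xi-i\alpha\in F^5$ for some $i$. This difference is also killed by $2$. As $h_0\cdot h_5d_0\neq0$ and $h_0\cdot h_1g_2=0$, its class in filtration $5$ is $0$ or $h_1g_2$. Hence $\xi-i\alpha-j\beta\in F^6$ for some $j$. The group $F^6\pi_{45}$ is generated by $\gamma$ and the element $\{w\}$ of order $2$ detected by $w$. Therefore
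$$\xi=i\alpha+j\beta+k\gamma+l\{w\},\qquad l\in\{0,1\}.$$

Each of $\xi$, $\alpha$, $\beta$, $\gamma$ factors through one of
$$S^{14}\cup_2e^{15},\qquad S^7\cup_{\nu^2}e^{14},\qquad S^7.$$
By (E), $\tmf_{45}$ vanishes on all three complexes, so the four elements map to zero in $\pi_{45}\tmf$. The element $\{w\}$ does not, and so $l=0$.
\end{proof}

Here are the facts that we quote. The names of Adams classes are those of \cite{Isa}.

\begin{enumerate}[(A)]
\item \emph{Low stems} \cite{Tod}, \cite{Mim}, \cite{MT}. The group $\pi_{14}\cong(\mathbb{Z}/2)^2$ is generated by $\sigma^2$ and $\kappa$, detected by $h_3^2$ and $d_0$. We have $\pi_{29}=0$, $\pi_{30}=\{0,\theta_4\}$, and
$$\eta\sigma^2=\nu\sigma=\epsilon\sigma=\kappa\sigma=0,\qquad \langle\sigma,2\sigma,\sigma\rangle=\{0\}.$$

\item \emph{Relations and differentials} \cite{MT}, \cite{BMT}, \cite{Br}, \cite{Isa}. In $\Ext$ we have $h_0^2h_3^2=0$ and $h_3e_1=h_1g_2$. (The second relation is $Sq^0$ of $h_2e_0=h_0g$.) Through filtration $4$, the $38$-stem of $\Ext$ has basis $h_3h_5$, $h_0h_3h_5$, $h_0^2h_3h_5$, $e_1$. There are nonzero differentials
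\begin{align*}
d_2(h_4)&=h_0h_3^2, & d_3(h_0h_4)&=h_0d_0, & d_4(h_3h_5)&=h_0x,\\
d_2(h_5)&=h_0h_4^2, & d_3(e_1)&=h_1t=h_2^2n, & d_4(h_0h_3h_5)&=h_0^2x.
\end{align*}

\item \emph{The $E_\infty$-page} \cite{Isa}. The table gives a basis in four stems, with filtrations in parentheses.
$$\begin{array}{c|l}
37 & h_2^2h_5\ (3),\ \ x\ (5)\\[2pt]
44 & g_2\ (4),\ \ h_0g_2\ (5),\ \ h_0^2g_2\ (6)\\[2pt]
45 & h_4^3\ (3),\ \ h_0h_4^3\ (4),\ \ h_1g_2\ (5),\ \ h_5d_0\ (5),\\
   & h_0h_5d_0\ (6),\ \ h_0^2h_5d_0\ (7),\ \ w\ (9)\\[2pt]
53 & h_2h_5c_1\ (5),\ \ h_2C\ (7),\ \ x'\ (10),\ \ d_0u\ (13)
\end{array}$$
The classes $n$ (in stem $31$ and filtration $5$), $h_0^2h_3h_5$, $u$, $h_5c_1$ and $C$ survive. The image of $J$ in $\pi_{31}$ lies in $F^6$ and maps onto $\pi_{31}L_{K(1)}S^0$. The map $\pi_{49}\to\pi_{49}L_{K(1)}S^0$ is injective.

\item \emph{Two hidden extensions.} There is a $\zeta\in\pi_{38}$ detected by $h_0^2h_3h_5$ such that $2\sigma\zeta$, which equals $\rho_{15}\theta_4$, is detected by $h_0^2h_5d_0$ (Tangora \cite{Tan}). The class $x'$ detects a multiple of $\epsilon$ (Isaksen \cite{Isa}).

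\item \emph{Topological modular forms} \cite{Bau}, \cite{BR}. We have $\pi_k\tmf=0$ for $k=30,31,38$, and $\{w\}$ has nonzero image in $\pi_{45}\tmf$.
\end{enumerate}

\section{The Toda brackets $\langle\sigma^2,2,\theta_4\rangle$ and $\langle\kappa,2,\theta_4\rangle$}

Let $M=S^{14}\cup_2e^{15}$, with pinch map $q:M\to S^{15}$. A map $\varphi$ that is zero in mod $2$ cohomology has a class $[\varphi]$ in $\Ext^1$ over the Steenrod algebra. In the Adams spectral sequence, the composite of two such maps is represented by the product of their classes. Since $Sq^8$ does not detect $2\sigma$, the module $H^*Y$ is a sum of two trivial modules. The class of a map into or out of $Y$ therefore has two components, one for each cell.

\begin{lem}\label{ext1}
Let $\bar y:M\to S^0$ extend $y$. Then $[\bar y]=h_4q$ if $y=\sigma^2$, and $[\bar y]=0$ if $y=\kappa$. The component of $[G]$ on the $15$-cell is $h_4$.
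\end{lem}

\begin{proof}
For the sphere, $\Ext^1$ is zero in stem $14$ and is spanned by $h_4$ in stem $15$. So $[\bar y]$ is $h_4q$ or $0$, according to whether $Sq^{16}$ is nonzero or zero in the cofiber $S^0\cup_ye^{15}\cup_2e^{16}$. On the bottom class of this complex, Adams's factorization \cite{Ada} reduces for dimensional reasons to
$$Sq^{16}=Sq^1\phi_{3,3},$$
where $\phi_{3,3}$ is the secondary operation corresponding to $h_3^2$. This operation detects $\sigma^2$, but not $\kappa\in F^4$.

There is a map $M\to Y$ that is $\sigma$ on the bottom cell and has degree $1$ on the top cell. Its composite with $G$ extends $\sigma^2$. By the first part, $Sq^{16}$ is nonzero on the bottom class of the cofiber of $G$, which is the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moore}]
Write $\xi$ as a composite
$$S^{45}\xrightarrow{\ b\ }M\xrightarrow{\ \bar y\ }S^0,$$
where $qb=\theta_4$ and $\bar y$ extends $y$. Twice the identity of $M$ is the composite $M\xrightarrow{q}S^{15}\xrightarrow{\eta}S^{14}\subset M$. Thus $2\bar y=\eta yq$ and $2\xi=\eta y\theta_4$. For $y=\sigma^2$ this is zero by (A). For $y=\kappa$ it is zero because $\kappa\theta_4\in F^6\pi_{44}$ is divisible by $2$, by (C).

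By (A) we also have $2\sigma\bar y=\eta\sigma yq=0$. So there is a map $f:\Sigma^{15}M\to Y$ with $pf=\bar y$, and we may take $\hat\xi=fb$. The cells of $\Sigma^{15}M$ have dimensions $29$ and $30$. Since $\pi_{29}=0$, we have $Gf=\delta q$ for some $\delta\in\pi_{30}=\{0,\theta_4\}$, and
$$T(\xi)=Gfb=\delta\theta_4.$$

It remains to find $\delta$. The component of $[f]$ on the $7$-cell is zero, since $\Ext^1$ of the sphere vanishes in stems $22$ and $23$. Its component on the $15$-cell is $[\bar y]$. By Lemma \ref{ext1}, $Gf$ is represented in $\Ext^2$ by
$$h_4[\bar y]=\begin{cases}h_4^2q & \text{if } y=\sigma^2,\\ 0 & \text{if } y=\kappa.\end{cases}$$
The class $h_4^2q$ is nonzero, because $h_4^2$ is not a multiple of $h_0$. No differential hits it, because $\Ext^0$ vanishes in the relevant degree. It therefore detects $\theta_4q$. We conclude that $\delta=\theta_4$ for $y=\sigma^2$, and $\delta=0$ for $y=\kappa$.
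\end{proof}

\section{A Toda bracket $\langle\sigma,\nu^2,\bar n\rangle$}

\begin{lem}\label{n}
The element $\bar n$ exists, and $\nu^2\bar n=0$ and $\bar n\pi_{18}=0$.
\end{lem}

\begin{proof}
All three claims follow from (C). Any element detected by $n$ can be corrected by an element of the image of $J$ so that its $K(1)$-localization vanishes. Then $\bar n\pi_{18}\subseteq\pi_{49}$ also vanishes $K(1)$-locally, so it is zero. Finally, $\nu^2\bar n\in F^7\pi_{37}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kill}]
Since $2\sigma^2=0$, there are maps $\hat\sigma:S^{22}\to Y$ with $p\hat\sigma=\sigma$. Each of them satisfies
\begin{equation*}
G\hat\sigma\in\langle\sigma,2\sigma,\sigma\rangle=\{0\}. \tag{$*$}
\end{equation*}
Hence $T(\sigma z)=G\hat\sigma z=0$ for all $z\in\pi_{38}$.

Now let $Z=S^7\cup_{\nu^2}e^{14}$, with pinch map $r:Z\to S^{14}$. An element $\xi$ of $\langle\sigma,\nu^2,\bar n\rangle$ is a composite
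$$S^{45}\xrightarrow{\ b\ }Z\xrightarrow{\ a\ }S^0,$$
where $rb=\pm\bar n$ and $a$ extends $\sigma$. The map $2\sigma a$ is zero on the bottom cell. It therefore equals $\delta r$, where $\pm\delta\in\langle2\sigma,\sigma,\nu^2\rangle$. This bracket contains $\langle2\sigma,\sigma,\nu\rangle\nu$, and its indeterminacy is $2\sigma\pi_{14}+\nu^2\pi_{15}=\nu^2\pi_{15}$. So
$$2\sigma a=\nu\lambda r\qquad\text{for some }\lambda\in\pi_{18}.$$

To remove this obstruction to lifting $a$, attach an $11$-cell to $S^7\subset Y$ by $\nu$, and call the result $Y'$. There is a cofiber sequence
$$S^7\longrightarrow Y'\longrightarrow S^{15}\vee S^{11}\xrightarrow{\ (2\sigma,\,\nu)\ }S^8.$$
Since $\sigma\nu=0$, the map $G$ extends to a map $G'$ on $Y'$. By the choice of $\lambda$, there is a lift $f$ in the diagram
$$\xymatrix@C=3.5em{
 & & Y' \ar[r]^{G'} \ar[d] & S^0\\
S^{60} \ar[r]^-{b} & \Sigma^{15}Z \ar[ur]^{f} \ar[r]_-{(a,\,-\lambda r)} & S^{15}\vee S^{11}.
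}$$
A map to $Y'$ factors through $Y$ if its projection to $Y'/Y=S^{11}$ is null. We use this twice.

First, the restriction of $f$ to the bottom cell $S^{22}$ projects to $(\sigma,0)$, so it is one of the maps $\hat\sigma$. By $(*)$, $G'f$ factors through the top cell $S^{29}$. Since $\pi_{29}=0$, we get $G'f=0$.

Second, $fb$ projects to $(\xi,\pm\lambda\bar n)$, which is $(\xi,0)$ by Lemma \ref{n}. So $fb$ comes from an element $\hat\xi\in\pi_{60}Y$ with $p\hat\xi=\xi$. Thus $T(\xi)$ is defined, and $T(\xi)=G'fb=0$.
\end{proof}

\section{The remaining proofs}

The argument for Lemma \ref{53} is the one given in \cite{Xu}.

\begin{proof}[Proof of Lemma \ref{53}]
By (C) and (D), the classes $h_2h_5c_1$ and $h_2C$ detect multiples of $\nu$, the class $x'$ detects a multiple of $\epsilon$, and $d_0u$ detects a multiple of $\kappa$. These multiples generate $\pi_{53}$, and $\sigma$ annihilates them by (A).
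\end{proof}

For Lemma \ref{detect} we use Moss's theorem \cite[Theorem 1.2]{Moss} on the $E_4$-page. Let permanent cycles $a_1,a_2,a_3$ detect $\omega_1,\omega_2,\omega_3$. Assume that $\omega_1\omega_2=\omega_2\omega_3=0$, and that $a_1a_2=a_2a_3=0$ in $E_4$. Assume also that neither of the last two products is \emph{crossed}. Here a product in stem $k$ and filtration $s$ is crossed if some nonzero differential from stem $k+1$ starts in filtration at most $s-4$ and ends in filtration greater than $s$. Then some element of the Massey product $\langle a_1,a_2,a_3\rangle$, formed using $d_3$, is a permanent cycle that detects an element of $\langle\omega_1,\omega_2,\omega_3\rangle$.

\begin{proof}[Proof of Lemma \ref{detect}]
The relations and differentials below are those of (B).

For $\alpha$, we have $d_3(h_0h_4)=h_0d_0$, while $h_0h_4^2$ is already zero in $E_3$. The class $h_0h_4$ is the only nonzero one in its bidegree, so
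$$\langle d_0,h_0,h_4^2\rangle=\{h_0h_4^3\}.$$
The product $h_0h_4^2$ has filtration $3$ and cannot be crossed. The product $h_0d_0$ has filtration $5$, so only a differential on $h_4$ could cross it, and $d_2(h_4)$ has filtration $3$. Moss's theorem gives $\alpha$.

For $\beta$, we have $h_3h_2^2=0$ in $E_2$. The classes whose $d_3$ is $h_2^2n$ are $e_1$ and $e_1+h_0^2h_3h_5$. Since $h_3\cdot h_0^2h_3h_5=0$,
$$\langle h_3,h_2^2,n\rangle=\{h_3e_1\}=\{h_1g_2\}.$$
The product $h_3h_2^2$ has filtration $3$ and cannot be crossed. The product $h_2^2n$ has filtration $7$, so only a differential on $h_3h_5$ or $h_0h_3h_5$ could cross it. Those differentials end in filtrations $6$ and $7$. Moss's theorem gives $\beta$.

Finally, let $\gamma=\sigma\zeta$, with $\zeta$ as in (D). It lies in $F^6$ because $h_3\cdot h_0^2h_3h_5=0$. It does not lie in $F^7$, because $2\gamma$ is detected in filtration $7$. By (C), it is detected by $h_0h_5d_0$.
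\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada}
J.F. Adams.
On the non-existence of elements of Hopf invariant one.
Ann. of Math. 72 (1960), 20--104.

\bibitem{BJM1}
M.G. Barratt, J.D.S. Jones and M.E. Mahowald.
Relations amongst Toda brackets and the Kervaire invariant in dimension $62$.
J. London Math. Soc. 30 (1984), 533--550.

\bibitem{BJM2}
M.G. Barratt, J.D.S. Jones and M.E. Mahowald.
The Kervaire invariant problem.
Contemp. Math. 19, Amer. Math. Soc., 1983, 9--22.

\bibitem{BMT}
M.G. Barratt, M.E. Mahowald and M.C. Tangora.
Some differentials in the Adams spectral sequence. II.
Topology 9 (1970), 309--316.

\bibitem{Bau}
T. Bauer.
Computation of the homotopy of the spectrum tmf.
Geom. Topol. Monogr. 13 (2008), 11--40.

\bibitem{Brd}
W. Browder.
The Kervaire invariant of framed manifolds and its generalization.
Ann. of Math. 90 (1969), 157--186.

\bibitem{Br}
R.R. Bruner.
A new differential in the Adams spectral sequence.
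Topology 23 (1984), 271--276.

\bibitem{BR}
R.R. Bruner and J. Rognes.
The Adams spectral sequence for topological modular forms.
Math. Surveys Monogr. 253, Amer. Math. Soc., 2021.

\bibitem{HHR}
M.A. Hill, M.J. Hopkins and D.C. Ravenel.
On the nonexistence of elements of Kervaire invariant one.
Ann. of Math. 184 (2016), 1--262.

\bibitem{Isa}
D.C. Isaksen.
Stable stems.
Mem. Amer. Math. Soc. 262 (2019), no. 1269. arXiv:1407.8418, with charts in arXiv:1401.4983.

\bibitem{IWX}
D.C. Isaksen, G. Wang and Z. Xu.
Stable homotopy groups of spheres: from dimension 0 to 90.
Publ. Math. IH\'ES 137 (2023), 107--243.

\bibitem{Ko}
S.O. Kochman.
Stable homotopy groups of spheres, a computer-assisted approach.
Lecture Notes in Math. 1423, Springer, 1990.

\bibitem{LWX}
W. Lin, G. Wang and Z. Xu.
On the last Kervaire invariant problem.
arXiv:2412.10879.

\bibitem{Lin}
W.-H. Lin.
A proof of the strong Kervaire invariant in dimension $62$.
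AMS/IP Stud. Adv. Math. 20, Amer. Math. Soc., 2001, 351--358.

\bibitem{MT}
M. Mahowald and M. Tangora.
Some differentials in the Adams spectral sequence.
Topology 6 (1967), 349--369.

\bibitem{Mim}
M. Mimura.
On the generalized Hopf homomorphism and the higher composition. II.
J. Math. Kyoto Univ. 4 (1965), 301--326.

\bibitem{Moss}
R.M.F. Moss.
Secondary compositions and the Adams spectral sequence.
Math. Z. 115 (1970), 283--310.

\bibitem{Tan}
M. Tangora.
Some extension problems in the Adams spectral sequence.
Various Publ. Ser. 13, Mat. Inst., Aarhus Univ., 1970, 578--587.

\bibitem{Tod}
H. Toda.
Composition methods in homotopy groups of spheres.
Ann. of Math. Studies 49, Princeton Univ. Press, 1962.

\bibitem{WX}
G. Wang and Z. Xu.
The triviality of the 61-stem in the stable homotopy groups of spheres.
Ann. of Math. 186 (2017), 501--580.

\bibitem{Xu}
Z. Xu.
The strong Kervaire invariant problem in dimension $62$.
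Geom. Topol. 20 (2016), 1611--1624. arXiv:1410.6199.

\end{thebibliography}
\end{document}
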